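\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\title{Online Survivable Network Design without Spanning Trees:\\
A Short Proof for Connectivity Loss $1+\varepsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm for online survivable network design knows a graph with edge
costs and receives pairs of vertices one by one. Each pair asks for a
number of edge-disjoint paths, and the edges bought to supply them cannot
be returned. Hajiaghayi and Seddighin recently obtained a polylogarithmic
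competitive ratio for algorithms that supply a $1/(1+\varepsilon)$
fraction of each requirement. Their proof analyzes an adaptive random
covering process, and it invokes a recent theorem on spanning trees of
expected stretch $O(\log n)$.

We give a short proof of their theorem, with the same bound, that needs
neither ingredient. It assumes only textbook facts about network flows.
The same argument handles nonuniform requirements, where it improves the
ratio from $O(\log n\log^2m/\varepsilon)$ to
$O(\log^2n\log m/\varepsilon)$.
\end{abstract}

\section{Introduction}

A pair of vertices joined by $k$ edge-disjoint paths stays connected when
any $k-1$ edges fail. Survivable network design asks for the cheapest
subgraph that protects given pairs in this way. When all pairs are known,
Jain's algorithm~\cite{Jain01} comes within a factor two of the optimum.

The problem is less well understood when the pairs arrive online. Gupta,
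Krishnaswamy, and Ravi~\cite{GKR12} achieve the ratio
$\widetilde O(k\log^3n)$. Dehghani, Ehsani, Hajiaghayi, Liaghat, and
Seddighin~\cite{DEHLS18} remove the factor $k$ by supplying only half of
the paths. Hajiaghayi and Seddighin~\cite{HS26} show that one can supply
$\ceil{k/(1+\varepsilon)}$ paths at ratio $O(\log^3n/\varepsilon)$, and at
ratio $O(\log n/\varepsilon)$ once $k=\Omega(n)$.

Their proof has two sources of difficulty. First, the constraints seen by
the algorithm depend on its earlier coins, and a supermartingale argument
is used to control them. Second, the algorithm buys fundamental cycles, so
it needs a low-stretch tree that is a subgraph of the input. The stated
bounds therefore rest on Hajiaghayi's recent proof of the logarithmic
stretch conjecture for spanning trees~\cite{Haj26}. The earlier trees of
Abraham and Neiman~\cite{AN19} lose a factor $\log\log n$.

It is natural to ask whether the theorem needs either of these tools. We
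show that it does not.
\begin{itemize}
\item We reprove the bound of~\cite{HS26} for a common requirement $k$,
for all $k$, all $0<\varepsilon\le1$, and all multigraphs. The algorithm
computes edge probabilities deterministically and samples edges
independently. A parity argument lets an elementary construction, proved
here in full, replace the spanning tree.
\item With other parameters, the same algorithm serves arbitrary
requirements at ratio $O(\log^2n\log m/\varepsilon)$. This matches
\cite{HS26} on simple graphs and is better on multigraphs with
superpolynomially many edges.
\end{itemize}
Table~\ref{tab:comparison} compares these results with earlier ones.
Section~\ref{sec:approach} contains the exact statements and an outline of
the proof.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Result & Requirements & Loss & Competitive ratio & Low-stretch spanning tree\\
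\midrule
\cite{GKR12} & at most $k$ & none & $\widetilde O(k\log^3n)$ & used\\
\cite{DEHLS18} & uniform & $2$ & $O(\log^2n)$ & not used\\
\cite{HS26} & uniform & $1+\varepsilon$ & \eqref{eq:headline} & used\\
\cite{HS26} & arbitrary & $1+\varepsilon$ & $O(\log n\log^2m/\varepsilon)$ & used\\
This paper & uniform & $1+\varepsilon$ & \eqref{eq:headline} & not used\\
This paper & arbitrary & $1+\varepsilon$ & $O(\log^2n\log m/\varepsilon)$ & not used\\
\bottomrule
\end{tabular}
\caption{Bounds for requests between arbitrary pairs. The loss is the
factor by which the supplied connectivity may fall short.}
\label{tab:comparison}
\end{table}

\subsection{Related work}

The closest work is~\cite{HS26}, and we keep several of its ideas: the
discount in cost that comes from slack, the cap on fractional growth,
parity shores, the removal of excess parallel edges, and the use of a
separate direct algorithm for large $k$. We prove every statement that we
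need. The idea of buying a cycle together with each chosen edge goes back
to~\cite{GKR12}.

Solving a covering LP online by multiplicative updates and rounding it
with random thresholds is the method of Alon et al.~\cite{AAABN06} and of
Buchbinder and Naor~\cite{BN09}. Lemma~\ref{lem:growth} adapts their
analysis. Long, Mahabadi, and Tarnawski~\cite{LMT26} recently applied the
method to vertex connectivity augmentation. Karger combined independent
rounding with cut counting in network design~\cite{Karger99}, and he
counted cuts through the tree edges that they contain~\cite{Karger00}.

Our substitute for the spanning tree is a version of the embedding of
Fakcharoenphol, Rao, and Talwar~\cite{FRT04}. What we call leaders are the
least-element lists of Cohen~\cite{Cohen97}. Khan et al.~\cite{KKMPT12}
use these lists to build that embedding and to route along it in the
graph. Routing a pair along the difference of two routes to a root is
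familiar from linear oblivious routing; see~\cite{KPR25} for recent work.
It is pointed out in~\cite{HS26} that a tree metric alone does not supply
cycles to buy. Our main observation is that its routes do supply them when
they are added modulo two (Lemma~\ref{lem:parity}).

\subsection{Preliminaries}

\paragraph{Graphs and cuts.}
Let $G=(V,E)$ be a loopless undirected multigraph with $n\ge2$ vertices,
$m$ edges, and rational costs $c_e\ge0$. After clearing denominators, we
assume that the costs are integers. We also assume that $G$ is connected,
since each component can be served on its own. For a vector $x$ and an
edge set $A$, put $x(A)=\sum_{e\in A}x_e$. As in~\cite{HS26}, a vertex set
$S$ is called a \emph{shore}, and it \emph{separates} $u$ and $v$ when
exactly one of them lies in $S$. The edges of $H\subseteq E$ that leave
$S$ form $\delta_H(S)$, and $\delta(S)=\delta_E(S)$. Let $\lambda_H(s,t)$
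be the largest number of edge-disjoint $s$--$t$ paths in $H$. By Menger's
theorem, it is the minimum of $|\delta_H(S)|$ over shores that separate
$s$ and $t$. All logarithms are binary.

\paragraph{Requests, targets, and slack.}
A request $(s,t,r)$ consists of vertices $s\ne t$ and an integer
$1\le r\le\lambda_E(s,t)$. Requirements are \emph{uniform} if $r$ always
equals a known value $k$. The algorithm enlarges a set $H$ of bought
edges, written $H_i$ after $i$ requests. It \emph{serves} a request by
making $\lambda_H(s,t)\ge q$, where the integer $1\le q\le r$ is the
\emph{target}. The \emph{slack} is $\sigma=r-q+1$. The main target is
$q=\ceil{r/(1+\varepsilon)}$ with $0<\varepsilon\le1$. For this target
$r>(1+\varepsilon)(q-1)$, so $\sigma>\varepsilon(q-1)$. Also
$\sigma\ge1\ge\varepsilon$. Hence
\begin{equation}
 \sigma\ge\varepsilon q/2\qquad\text{and}\qquad q\ge r/2.
 \label{eq:slack}
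\end{equation}

\paragraph{The benchmark.}
The request sequence is \emph{oblivious}: it does not depend on the random
choices of the algorithm. Let $\LP(i)$ be the least cost $c^\top y$ of a
vector $y\in[0,1]^E$ such that $y(\delta(S))\ge r$ whenever $(s,t,r)$ is
among the first $i$ requests and $S$ separates $s$ and $t$. This is a
lower bound on the cost of any network that meets the full requirements.
In the analysis we fix $i$ and an optimal $y$.

\paragraph{Joins.}
Write $\oplus$ for symmetric difference. A \emph{$u$--$v$ join} is an edge
set whose set of odd-degree vertices is $\{u\}\oplus\{v\}$. A $u$--$v$
path is an example. The symmetric difference of a $u$--$v$ join and a
$v$--$w$ join is a $u$--$w$ join. If $J$ is a $u$--$v$ join, then summing
its degrees over a shore $S$ shows that
\begin{equation}
 |J\cap\delta(S)|\text{ is odd}
 \quad\Longleftrightarrow\quad S\text{ separates }u\text{ and }v.
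 \label{eq:join}
\end{equation}
A \emph{join system} is a random family $(P(v))_{v\in V}$, sampled in
polynomial time, in which $P(v)$ is a join between $v$ and a common root.
It gives every pair the $u$--$v$ join
\[
 J(u,v)=P(u)\oplus P(v).
\]
The system has \emph{stretch} $\rho\ge1$ if $\E[c(J(u,v))]\le\rho c_e$ for
every edge $e=uv$. It has \emph{support} $N\ge n$ if the set
$F=\bigcup_vP(v)$ always has at most $N$ edges.

\section{Results and Techniques}
\label{sec:approach}

\subsection{The results}

The first statement is the main theorem of Hajiaghayi and
Seddighin~\cite[Theorem~2.1]{HS26}.

\begin{theorem}[Uniform requirements]
\label{thm:headline}
Let $0<\varepsilon\le1$, and let all requirements equal a known value $k$.
On every multigraph, a randomized polynomial-time online algorithm gives
each requested pair $\ceil{k/(1+\varepsilon)}$ edge-disjoint paths in
every execution. For every oblivious sequence and every $i$,
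\begin{equation}
 \E[c(H_i)]\le O\!\left(\frac{\log(n+1)}{\varepsilon}
 \min\left\{\log(n+1)\log\left(2+\frac nk\right),\,1+\frac nk\right\}
 \right)\LP(i).
 \label{eq:headline}
\end{equation}
In particular, the ratio is $O(\log(n+1)/\varepsilon)$ when $k=\Omega(n)$.
\end{theorem}

The two terms of the minimum come from two versions of one algorithm. The
\emph{direct} algorithm buys sampled edges. The \emph{parity} algorithm
also buys $J(u,v)$ for each sampled edge $uv$. We analyze both for an
arbitrary target.

\begin{theorem}[Arbitrary targets]
\label{thm:tradeoff}
Let all requests have requirement $k$ and target $q$, where $1\le q\le k$.
Both algorithms take polynomial time and serve every request in every
execution. For every oblivious sequence and every $i$, the direct
algorithm satisfies
\begin{equation}
 \E[c(H_i)]\le O\!\left(\frac{n+q}{\sigma}
 \log\left(1+\frac m{n+q}\right)\right)\LP(i).
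 \label{eq:direct}
\end{equation}
With a join system of stretch $\rho$ and support $N$, the parity algorithm
satisfies
\begin{equation}
 \E[c(H_i)]\le O\!\left(\frac{\rho q}{\sigma}
 \log\left(2+\frac Nq\right)\log\left(1+\frac mq\right)\right)\LP(i).
 \label{eq:parity}
\end{equation}
\end{theorem}

The root paths of a random spanning tree form a join system with $N=n$.
Thus Theorem~\ref{thm:tradeoff} contains the tradeoff
of~\cite[Theorem~2.2]{HS26} for all $q\ge2$. For $q=1$, that paper also
has a sharper bound from buying tree paths alone, which we do not need.

The last statement implies~\cite[Theorem~2.3]{HS26}, because $n\le m+1$ in
a connected graph.

\begin{theorem}[Nonuniform requirements]
\label{thm:nonuniform}
Let $0<\varepsilon\le1$. Without any knowledge of future requirements, a
randomized polynomial-time online algorithm gives each request $(s,t,r)$
at least $\ceil{r/(1+\varepsilon)}$ edge-disjoint paths in every
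execution. For every oblivious sequence and every $i$,
\[
 \E[c(H_i)]\le
 O\!\left(\frac{\log^2(n+1)\log(m+1)}{\varepsilon}\right)\LP(i).
\]
\end{theorem}

\subsection{Probabilities that do not depend on the coins}

We maintain a sampling probability for every edge and raise these
probabilities along minimum cuts of $G$. This process never looks at the
bought graph, so it is deterministic. The number of sampled edges across a
fixed shore is then a sum of independent indicators, and it is unlikely to
be below $q$. A union bound over all $2^n$ shores gives the direct bound.
If sampling fails to serve a request, one minimum-cost flow repairs the
whole request. Each pair is repaired at most once for each target, so no
potential function is needed to count repairs.

\subsection{Joins in place of a spanning tree}

For small $q$, a union bound over $2^n$ shores is too expensive. Suppose
that $H$ contains $J(u,v)$ for every sampled edge $uv$. By
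\eqref{eq:join}, the edges of $F$ in a cut of $H$ determine which sampled
edges lie in that cut. Cuts with fewer than $q$ edges can therefore be
represented by at most $\binom{N+q}{q}$ shores, all fixed before the edges
are sampled. This argument does not require $F$ to be a tree.

We construct a join system with $\rho=O(\log n)$ and $N=O(n\log n)$. The
extra logarithm in $N$ affects \eqref{eq:parity} only when
$n/k\le\log n$. In that range the direct algorithm already achieves
\eqref{eq:headline}.

\section{Growing the Sampling Probabilities}
\label{sec:growth}

In this section, we compute the probabilities and analyze the sample
across one shore. There are two positive rational parameters, an
amplification $a$ and a seed $\eta$. We put $\theta=\log(2+2/\eta)\ge1$.

\subsection{The fractional process}

Every edge has a weight $w_e$ and a probability $p_e=\min\{1,w_e-\eta\}$.
Initially $w_e=\eta$ if $c_e>0$, and $w_e=1+\eta$ if $c_e=0$. An edge is
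\emph{full} if $p_e=1$. A full edge has \emph{capacity} $a$, and any other
edge has capacity $w_e$.

On a request $(s,t,r)$, we repeat the following \emph{update} while a
minimum-capacity $s$--$t$ cut has capacity below $ar$. Let $A$ be the set
of edges of this cut that are not full, let $\gamma=\min_{e\in A}c_e$, and
set
\[
 w_e\gets(1+\gamma/c_e)\,w_e\qquad\text{for all }e\in A.
\]

\begin{lemma}[Fractional growth]
\label{lem:growth}
The process makes at most $m\theta$ updates in total, and
$c^\top p\le a\theta\,\LP(i)$ after $i$ requests. Immediately after a
request $(s,t,r)$ is processed, every shore $S$ that separates $s$ and $t$
satisfies
\begin{equation}
 p(\delta(S))\ge a(r-\ell)-\eta m,
 \label{eq:mass}
\end{equation}
where $\ell$ is the number of full edges in $\delta(S)$.
\end{lemma}

\begin{proof}
A cut with $\ell$ full edges and a set $A$ of other edges has capacity
$a\ell+w(A)$, and $w(A)\le p(A)+\eta m$. The stopping rule thus gives
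\eqref{eq:mass}. In an update the capacity is below $ar$, so
\begin{equation}
 w(A)<a(r-\ell)\le a\,y(A).
 \label{eq:discount}
\end{equation}
The second inequality holds because $y$ puts at least $r$ on the cut and
at most $1$ on each full edge. In particular, $A$ is nonempty. Also
$\gamma>0$, since edges of cost zero are full.

Let $A_j$ and $\gamma_j$ belong to update $j$. A weight changes only while
it is below $1+\eta$, and an update at most doubles it. Over the whole
process, it therefore grows by a factor of at most
$(2+2\eta)/\eta=2^\theta$. Since $1+x\ge2^x$ on $[0,1]$, we get
\[
 \sum_{j:\,e\in A_j}\gamma_j\le\theta c_e\qquad\text{for every edge }e.
\]
Each edge can thus be a cheapest member of $A_j$ at most $\theta$ times,
which bounds the number of updates. Finally, $c^\top p$ starts at zero,
and update $j$ raises it by at most $\gamma_jw(A_j)$, with $w$ taken
before the update. By \eqref{eq:discount},
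\[
 c^\top p\le a\sum_j\gamma_j\,y(A_j)
 =a\sum_ey_e\sum_{j:\,e\in A_j}\gamma_j\le a\theta\,c^\top y.\qedhere
\]
\end{proof}

\subsection{Sampling across one shore}

Let $D$ be the least power of two with $D\ge m$. At the start, we draw
independent thresholds $\xi_e$ uniformly from $\{1/D,2/D,\ldots,1\}$. The
\emph{sample} is $I=\{e:\xi_e\le p_e\}$. It only grows, and it contains
all full edges. Since $p$ is deterministic, the events $e\in I$ after any
fixed request are independent, with
\[
 p_e-1/m\le\Prb[e\in I]\le p_e.
\]

\begin{lemma}[One shore]
\label{lem:shore}
Let a request $(s,t,r)$ have target $q$ and slack $\sigma$. Suppose that
$L\ge1$ satisfies
\begin{equation}
 a\sigma\ge6Lq\qquad\text{and}\qquad\eta m\le Lq.
 \label{eq:admissible}
\end{equation}
Immediately after the request is processed, each fixed shore $S$ that
separates $s$ and $t$ has $\Prb[\,|\delta_I(S)|<q\,]\le2^{-Lq}$.
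\end{lemma}

\begin{proof}
Let $X=|\delta_I(S)|$. If $\delta(S)$ contains $q$ full edges, then
$X\ge q$ always. Otherwise $r-\ell\ge\sigma$ in \eqref{eq:mass}, and so
$\E X\ge a\sigma-\eta m-1\ge4Lq$. By Markov's inequality and independence,
\[
 \Prb[X<q]\le2^q\,\E[2^{-X}]
 =2^q\prod_{e\in\delta(S)}\left(1-\tfrac12\Prb[e\in I]\right)
 \le2^q\exp(-2Lq)\le2^{-Lq}.\qedhere
\]
\end{proof}

\section{Parity Shores without a Spanning Tree}
\label{sec:joins}

In this section, we first show that any join system reduces the number of
shores that matter. We then construct a join system with small stretch
and small support.

\subsection{Few shores suffice}

Fix an outcome of a join system, and recall that $F=\bigcup_vP(v)$. For
$Q\subseteq F$, define the \emph{parity shore}
\[
 S_Q=\{v:|P(v)\cap Q|\text{ is odd}\}.
\]

\begin{lemma}[Parity shores detect failure]
\label{lem:parity}
Suppose that $H$ contains $I$ and contains $J(u,v)$ for every edge
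$uv\in I$. If $\lambda_H(s,t)<q$, then there is a set $Q\subseteq F$ with
$|Q|\le q$ such that $S_Q$ separates $s$ and $t$ and $|\delta_I(S_Q)|<q$.
\end{lemma}

\begin{proof}
By definition, $S_Q$ separates $u$ and $v$ exactly when $|J(u,v)\cap Q|$
is odd.

Suppose first that some edge $f\in J(s,t)$ is not in $H$, and take
$Q=\{f\}$. Then $S_Q$ separates $s$ and $t$. No edge $uv\in I$ leaves
$S_Q$, because $J(u,v)\subseteq H$ does not contain $f$.

Now suppose that $J(s,t)\subseteq H$. Choose a shore $U$ that separates
$s$ and $t$ with $|\delta_H(U)|<q$, and take $Q=\delta_H(U)\cap F$.
Whenever $J(u,v)\subseteq H$, we have
$J(u,v)\cap Q=J(u,v)\cap\delta(U)$. By \eqref{eq:join}, $S_Q$ separates
such a pair exactly when $U$ does. This applies to $(s,t)$ and to every
edge of $I$. Hence $S_Q$ separates $s$ and $t$, and
$\delta_I(S_Q)=\delta_I(U)\subseteq\delta_H(U)$.
\end{proof}

\subsection{An order with few leaders}

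Let $d$ be the shortest-path distance in $G$ under the costs $c$. Given an
order of $V$, call $z$ a \emph{leader} of $v$ if every vertex earlier than
$z$ is strictly farther from $v$ than $z$ is. In particular, the earliest
vertex of a ball $B(v,R)=\{z:d(v,z)\le R\}$ is a leader of $v$. Put
$\Lambda=\ceil{2\log(n+1)}$. A random order is known to have few
leaders~\cite{Cohen97}, and conditional expectations find such an order
deterministically.

\begin{lemma}[Few leaders]
\label{lem:order}
An order in which every vertex has at most $\Lambda$ leaders can be
computed in polynomial time.
\end{lemma}

\begin{proof}
We place the vertices from first to last. Let $h_v$ count the leaders of
$v$ placed so far. Let $C_v$ be the set of vertices that are strictly
closer to $v$ than all placed vertices; none of them is placed. The
potential
\[
 \Phi=\sum_v2^{h_v}(|C_v|+1)
\]
starts at $n(n+1)$. Placing a vertex outside $C_v$ does not change the
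term of $v$. Placing the $j$th closest member of $C_v$, with ties broken
arbitrarily, makes this term at most $2^{h_v+1}j$. The average of that
bound over $j=1,\ldots,|C_v|$ is the current term. Thus a uniformly random
unplaced vertex does not increase $\Phi$ in expectation. We always place a
vertex that minimizes the new value of $\Phi$. At the end,
$2^{h_v}\le n(n+1)\le2^\Lambda$ for every $v$.
\end{proof}

\subsection{A sparse join system}

The bound on leaders controls both the support and the stretch.

\begin{lemma}[Sparse join system]
\label{lem:system}
The graph $G$ has a join system of stretch $48\Lambda$ and support
$n\Lambda$.
\end{lemma}

\begin{proof}
Fix the order of Lemma~\ref{lem:order}, and let its first vertex be the
root.

\emph{The support.} For each vertex $z$, fix a shortest-path tree directed
toward $z$. For every $v$ and every leader $z\ne v$ of $v$, put into a set
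$F_0$ the edge $e=vv'$ that leaves $v$ in the tree of $z$. Then
$|F_0|\le n\Lambda$. The vertex $z$ is also a leader of $v'$, since every
$z'$ earlier than $z$ satisfies
\[
 d(v',z')\ge d(v,z')-c_e>d(v,z)-c_e=d(v',z).
\]
Continuing along the tree, we see that $F_0$ contains a shortest path from
each vertex to each of its leaders. The root is a leader of every vertex,
so $(V,F_0)$ is connected. For all vertices $x,x'$, fix a cheapest
$x$--$x'$ path $\pi(x,x')$ within $F_0$.

\emph{The joins.} Let $K\ge1$ be the least integer for which $2^{K-1}$ is
at least the diameter of $d$. Set $R_0=0$. For $j=1,\ldots,K$, draw $R_j$
uniformly from the integers in $[2^{j-1},2^j)$. For each vertex $v$, let
$v_j$ be the earliest vertex of $B(v,R_j)$. Then $v_K$ is the root, and
\[
 P(v)=\pi(v,v_0)\oplus\pi(v_0,v_1)\oplus\cdots\oplus\pi(v_{K-1},v_K)
\]
is a join between $v$ and the root that lies in $F_0$. Every $v_j$ is a
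leader of $v$. Therefore $\pi(v,v_0)$ costs zero, and going through $v$
shows that $\pi(v_{j-1},v_j)$ costs at most $R_{j-1}+R_j\le2^{j+1}$.

\emph{The stretch.} Fix an edge $e=uv$. In $P(u)\oplus P(v)$, the paths
$\pi(u_{j-1},u_j)$ and $\pi(v_{j-1},v_j)$ cancel unless
$u_{j-1}\ne v_{j-1}$ or $u_j\ne v_j$. Hence
\[
 c(J(u,v))\le\sum_{j=1}^K2^{j+2}
 \bigl(\ind[u_{j-1}\ne v_{j-1}]+\ind[u_j\ne v_j]\bigr)
 \le12\sum_{j=0}^K2^j\,\ind[u_j\ne v_j].
\]
Call an integer $R\ge0$ \emph{bad} if $B(u,R)$ and $B(v,R)$ have different
earliest vertices. Each integer is a possible value of at most one $R_j$,
and $R_j$ takes it with probability at most $2^{1-j}$. So $\E[c(J(u,v))]$
is at most $24$ times the number of bad integers.

Let $R$ be bad, and let $z$ be the earlier of the two earliest vertices,
say that of $B(u,R)$. Then $z$ is a leader of $u$, and $z\notin B(v,R)$.
Thus
\[
 d(u,z)\le R<d(v,z)\le d(u,z)+c_e.
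\]
Each leader of $u$ accounts for at most $c_e$ integers in this way, and
the same holds for each leader of $v$. There are therefore at most
$2\Lambda c_e$ bad integers, and $\E[c(J(u,v))]\le48\Lambda c_e$.
\end{proof}

\section{The Direct and Parity Algorithms}
\label{sec:algorithm}

\subsection{The algorithms and their cost}

Both algorithms begin by drawing the thresholds. The parity algorithm also
draws a join system, independently of them. A request $(s,t,r)$ with
target $q$ is handled in three steps.
\begin{enumerate}
\item \emph{Grow.} Run the fractional process of Section~\ref{sec:growth}.
\item \emph{Sample.} Buy all edges of $I$. In the parity algorithm, also
buy $J(u,v)$ for every $uv\in I$.
\item \emph{Repair.} If $\lambda_H(s,t)<q$, buy a cheapest set of $q$
edge-disjoint $s$--$t$ paths of $G$.
\end{enumerate}
The last step ensures that the request is served in every execution. To
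bound the cost of both algorithms at once, set $\nu(q)=\binom{N+q}{q}$ for
the parity algorithm, and set $\nu(q)=2^n$ and $\rho=0$ for the direct
algorithm.

\begin{proposition}[Total cost]
\label{prop:cost}
Suppose that $L\ge1$ satisfies \eqref{eq:admissible} for every request,
and that
\begin{equation}
 \binom n2\sum_q\nu(q)\,2^{-Lq}\le1,
 \label{eq:union}
\end{equation}
where the sum is over the distinct targets that occur. Then
$\E[c(H_i)]\le(2+\rho)\,a\theta\,\LP(i)$.
\end{proposition}

\begin{proof}
The sample is independent of the join system. By Lemma~\ref{lem:growth},
all purchases of step~2 have expected total cost at most
$\sum_ep_e(1+\rho)c_e\le(1+\rho)a\theta\,\LP(i)$.

Next we count repairs. If a request $(s,t,r)$ is repaired, then some shore
that separates $s$ and $t$ has fewer than $q$ sampled edges leaving it. In
the direct algorithm, this is one of the $2^n$ shores. In the parity
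algorithm, we condition on the join system, and Lemma~\ref{lem:parity}
lets us choose the shore from a fixed family of at most
$\sum_{j\le q}\binom Nj\le\binom{N+q}{q}$ parity shores. By
Lemma~\ref{lem:shore}, the request is repaired with probability at most
$\nu(q)2^{-Lq}$. Among requests with the same pair $\{s,t\}$ and the same
target, only the first can be repaired. So \eqref{eq:union} bounds the
expected number of repairs by one.

Finally we bound the cost of one repair. By the max-flow min-cut theorem,
the capacities $y$ carry an $s$--$t$ flow of value $r$. Scaling it by
$q/r$ gives a flow of value $q$ that respects unit capacities and costs at
most $(q/r)\,c^\top y$. By integrality of minimum-cost flows, some $q$
edge-disjoint paths cost no more. Since $q/r\le q/\sigma\le a\le a\theta$,
every repair costs at most $a\theta\,\LP(i)$.
\end{proof}

\subsection{Implementation and running time}

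The first $i$ requests need at most $m\theta+i$ minimum-cut computations
in step~1. Step~3 needs one more minimum cut and at most one minimum-cost
flow per request. The parameters $a$ and $\eta$ chosen below are rationals
of polynomial length, and $\eta\ge1/m$, so $\theta\le\log(2m+2)$. Each
weight is its initial value times at most $m\theta$ factors
$1+\gamma/c_e$, so it also has polynomial length. The number $K$ of radii
in Lemma~\ref{lem:system} is polynomial in the input length. Every
threshold and every radius is uniform on a set whose size is a power of
two. Both algorithms therefore run in worst-case polynomial time, using
exact arithmetic and fair random bits.

\section{Choosing the Parameters}
\label{sec:parameters}

In this section, we derive the three theorems from
Proposition~\ref{prop:cost}.

\subsection{A common requirement and an arbitrary target}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
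Given $L\ge1$, set $a=6Lq/\sigma$ and $\eta=Lq/m$, so that
\eqref{eq:admissible} holds. If $2^{Lq}\ge\binom n2\nu(q)$, then
Proposition~\ref{prop:cost} gives
\[
 \E[c(H_i)]\le(2+\rho)\,\frac{6Lq}{\sigma}
 \log\left(2+\frac{2m}{Lq}\right)\LP(i).
\]
For the direct algorithm take $L=1+2n/q$, which suffices because
$\binom n2\nu(q)\le2^{2n}$. For the parity algorithm take
$L=2+3\ceil{\log(1+N/q)}$. This suffices because the standard binomial
estimate and Bernoulli's inequality give
\[
 \binom{N+q}{q}\le4^q\left(1+\frac Nq\right)^{q}
 \qquad\text{and}\qquad
 \binom n2\le N^2\le\left(1+\frac Nq\right)^{2q}.
\]
Finally, $m\ge q$ and $m\ge n-1$ imply $m\ge(n+q)/3$, and
$\log(2+2x)=O(\log(1+x))$ for $x\ge1/3$. Substituting the two values of
$L$ yields \eqref{eq:direct} and \eqref{eq:parity}.
\end{proof}

\subsection{Loss \texorpdfstring{$1+\varepsilon$}{1+epsilon} for a common requirement}

\begin{proof}[Proof of Theorem~\ref{thm:headline}]
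As in~\cite{HS26}, we first keep only the $k$ cheapest edges between any
two vertices. To justify this, let $B$ be the set of all edges between two
vertices. Replace $y$ on $B$ by a total mass of $\min\{k,y(B)\}$, filling
the edges up to $1$ in order of cost. This uses only kept edges and does
not raise the cost. A cut contains all of $B$ or none of it, so its mass
either is unchanged or is still at least $k$. Thus the requests remain
feasible, and $\LP(i)$ does not increase.

Let $q=\ceil{k/(1+\varepsilon)}$ and $g=\log(n+1)\ge1$. By
\eqref{eq:slack}, we have $q/\sigma\le2/\varepsilon$ and $q\ge k/2$, and
the reduced graph has $m\le k\binom n2\le qn^2$ edges. Apply
Theorem~\ref{thm:tradeoff} with the join system of
Lemma~\ref{lem:system}, for which $\rho=O(g)$ and $N=O(ng)$. The ratios of
the parity and direct algorithms are, respectively,
\[
 O\!\left(\frac g\varepsilon\cdot g\log\left(2+\frac{ng}k\right)\right)
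 \qquad\text{and}\qquad
 O\!\left(\frac g\varepsilon\left(1+\frac nk\right)\right).
\]
We run the algorithm whose expression is smaller, rounding logarithms up
to integers for the comparison. If $n/k>g$, then
$\log(2+ng/k)\le2\log(2+n/k)$, and \eqref{eq:headline} follows. If
$n/k\le g$, then $1+n/k\le2g\le2g\log(2+n/k)$, so the direct bound alone
implies \eqref{eq:headline}.
\end{proof}

\subsection{Arbitrary requirements}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Run the parity algorithm with the join system of Lemma~\ref{lem:system}
and with
\[
 L=\ceil{\log\bigl(2n^2(N+1)\bigr)},\qquad
 a=12L/\varepsilon,\qquad\eta=1/m.
\]
These values do not depend on the requirements. By \eqref{eq:slack}, they
satisfy \eqref{eq:admissible} for every request. Since
$\binom{N+q}{q}\le(N+1)^q$, the left side of \eqref{eq:union} is at most
$n^2\sum_{q\ge1}(2n^2)^{-q}\le1$. Both $\rho$ and $L$ are $O(\log(n+1))$,
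and $\theta=O(\log(m+1))$. Proposition~\ref{prop:cost} now gives the
theorem.
\end{proof}

\section{What Remains Open}

The proof pays an amplification proportional to $q/\sigma$. At exact
connectivity we have $\sigma=1$, and \eqref{eq:parity} grows linearly with
$k$. Our argument therefore does not answer the question raised
in~\cite{HS26}: can all $k$ paths be supplied at a competitive ratio that
is polylogarithmic in $n$?

\end{document}
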